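# Relative stable categories are tensor universal in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of odd characteristic $p$, and let $G$ be a finite group whose Sylow $p$-subgroups are not cyclic. We prove that the representation category of every finitely generated group embeds, fully faithfully and compatibly with tensor products, in a relative stable category of $kG$. We also prove that every symmetric fusion category over $k$ embeds in the semisimplification of $\operatorname{Rep}G$. If $k\neq\overline{\mathbb F}_p$, the finitely generated symmetric tensor categories that embed there are exactly the semisimple ones of moderate growth. All of this holds already for $G=\mathbb Z/p\times\mathbb Z/p$.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $p>2$, and $\operatorname{Rep}\Gamma$ is the category of finite-dimensional $k\Gamma$-modules.

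Let $G$ be a finite group and $M$ a $kG$-module. The *relative stable category* $\operatorname{stmod}_M(kG)$ is the quotient of $\operatorname{Rep}G$ by the maps that factor through some $M\otimes X$ [CPW]. The Green correspondence is an equivalence between such categories for $G$ and for a Sylow normalizer [Gr]. Carlson, Wang and Zhang [CWZ] extend it to complexes and show that it preserves tensor products. They close by remarking that the structure so transported may be very complicated; see also [Ca]. This paper addresses the resulting question: which tensor structures occur in these categories?

Every nonzero $\operatorname{stmod}_M(kG)$ has as a quotient the *semisimplification* $\overline{\operatorname{Rep}}\,G$. Its simple objects are the indecomposable modules of dimension prime to $p$. Its tensor product is computed by discarding indecomposable summands of dimension divisible by $p$ [BC, EO].

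### Previous results

- By the Green correspondence, $\overline{\operatorname{Rep}}\,G$ depends only on the Sylow normalizer (Etingof–Ostrik [EO]). It is known for cyclic $p$-groups [CEO2, §5]. For noncyclic Sylow subgroups, particular subcategories have been studied [Be2, EO, VZ].
- The strongest general theorem is due to Coulembier, Etingof and Ostrik [CEO1], following Ostrik [Os] in the fusion case. Every semisimple symmetric tensor category of moderate growth, in particular $\overline{\operatorname{Rep}}\,G$, has a fibre functor to the Verlinde category $\operatorname{Ver}_p$. A classification of these categories is conjectured in [CEO2].
- For $p$-groups, further restrictions were expected. Benson [Be2] conjectured that in characteristic $2$ all simple objects are invertible. He made more complicated conjectures for $p=3$ and left open what should hold for larger $p$. Etingof proposed a version for all $p$; see [VZ].

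It is classical that $kG$ has wild representation type when $p$ is odd and the Sylow subgroups are noncyclic. That statement gives no control over tensor products.

### New results

A *$\otimes$-embedding* is a fully faithful $k$-linear symmetric monoidal functor.

**Theorem A.** *For a finite group $G$ the following are equivalent.*

1. *The Sylow $p$-subgroups of $G$ are not cyclic.*
2. *For every finitely generated group $\Gamma$ there are a $kG$-module $M$ and a $\otimes$-embedding $\operatorname{Rep}\Gamma\to\operatorname{stmod}_M(kG)$.*

*The module $M$ can be chosen to depend only on $G$ and the number of generators of $\Gamma$.*

**Theorem B.** *Let $G$ be a finite group with noncyclic Sylow $p$-subgroups.*

1. *Every symmetric fusion category over $k$ has a $\otimes$-embedding into $\overline{\operatorname{Rep}}\,G$. So does the semisimplification of any finite symmetric tensor category with a fibre functor to $\operatorname{Ver}_p$, such as the representation category of a finite group scheme.*
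2. *Suppose $k\ne\overline{\mathbb F}_p$. A finitely generated symmetric tensor category has a $\otimes$-embedding into $\overline{\operatorname{Rep}}\,G$ if and only if it is semisimple and of moderate growth.*

Thus, for odd $p$, the categories generated by modules for a $p$-group satisfy no restriction of the kind Benson predicts for $p=2$. The proof does not use the conjectural classification.

**Corollary C.** *Let $G$ have noncyclic Sylow $p$-subgroups.*

1. *For every finite group $G'$ there is a $\otimes$-embedding $\overline{\operatorname{Rep}}\,G'\to\overline{\operatorname{Rep}}\,G$.*
2. *For every $n\geq1$ there is an indecomposable $kG$-module $V$ such that $k$ is a summand of $V^{\otimes j}$ exactly when $n\mid j$.*
3. *For every $s$ there is an $M$ such that Lassueur's group [La] of $M$-endotrivial modules, the Picard group of $\operatorname{stmod}_M(kG)$, contains $(k^\times)^s$.*
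4. *For every finitely generated group $\Gamma$, the poset of thick tensor ideals of the additive category $\operatorname{Rep}\Gamma$ embeds in the poset of thick tensor ideals of $K^b(\operatorname{Rep}G)$.*

Both theorems fail in characteristic $2$ for the Klein four group, whose semisimplification is the category of $\mathbb Z$-graded vector spaces [EO]. Benson's conjecture in characteristic $2$ is not settled here.

### Method

At a closed point $x$ of the projective cohomology variety we construct a self-dual module $F$ that agrees with $k$ away from $x$, but such that every map $k\to F$ vanishes at $x$. It behaves like the sign representation of a group of order $2$ located at $x$.

Gluing such modules at $m$ different points realizes the representations of the free product of $m$ groups of order $2$. Induction in a wreath product of degree $p+1$ then replaces involutions by arbitrary automorphisms, and the Green correspondence passes from the Sylow normalizer to $G$. For Theorem B we allow involutions with nilpotent parameters.

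Gluing modules along disjoint supports comes from the theory of endotrivial modules [CT, BBC] and from [BF].

## 2. Preliminaries

### 2.1. Tensor categories

A *$\otimes$-category* is an additive $k$-linear rigid symmetric monoidal category with $\operatorname{End}(\mathbf 1)=k$. A *$\otimes$-functor* is a $k$-linear strong symmetric monoidal functor; no exactness is required. By rigidity, its fullness and faithfulness can be checked on $\operatorname{Hom}(\mathbf 1,-)$.

A *symmetric tensor category* is an abelian $\otimes$-category whose objects have finite length. It has *moderate growth* if the length of $V^{\otimes n}$ grows at most exponentially for each $V$. It is *finitely generated* if, for some $V$, every object is a subquotient of a sum of tensor powers of $V\oplus V^*$. A *fusion category* is a semisimple one with finitely many simple objects. A *fibre functor* is an exact $\otimes$-functor.

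For an object $Y$ of a $\otimes$-category $\mathcal A$, let $\langle Y\rangle$ be the tensor ideal of maps that factor through some $Y\otimes X$. A map $f:A\to B$ is *negligible* if $\operatorname{tr}(fg)=0$ for all $g:B\to A$. We write $\overline{\mathcal A}$ for the quotient by the tensor ideal of negligible maps.

**Lemma 2.1.** *Let $\Phi:\mathcal A\to\mathcal B$ be a full $\otimes$-functor.*

1. *It induces a $\otimes$-embedding $\overline{\mathcal A}\to\overline{\mathcal B}$.*
2. *If $\Phi$ is also faithful, it induces a $\otimes$-embedding $\mathcal A/\langle Y\rangle\to\mathcal B/\langle\Phi Y\rangle$.*

*Proof.* Since $\Phi$ is full and preserves traces, $f$ is negligible exactly when $\Phi f$ is. This gives (1). A map $A\to B$ lies in $\langle Y\rangle$ exactly when it factors through the evaluation $Y\otimes Y^*\otimes B\to B$. A $\otimes$-embedding preserves and reflects this condition, which gives (2). ∎

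### 2.2. Localization and gluing

Let $T=T(G)$ be the ordinary stable category of $kG$, with $\Sigma=\Omega^{-1}$. Its graded morphism spaces $\operatorname{Hom}^*_T$ are the Tate Ext groups. Put $X=\operatorname{Proj}H^{\rm ev}(G,k)$.

For $x\in X$, localizing these spaces homogeneously at $x$ gives a tensor triangulated category $T_x$ and an exact monoidal functor $T\to T_x$ [Bal, §3]. The support of $A$ is $\{x:A\ne0\text{ in }T_x\}$. It is the closed set defined by the annihilator of $\mathrm{id}_A$.

We use the following standard facts [Be1, vol. II, Ch. 5].

- **(S1)** Supports are unchanged by duality, and the support of a tensor product is the intersection of the supports. The cone of an even cohomology class is supported on its zero locus. An object with empty support is zero.
- **(S2)** (Carlson.) An object supported on finitely many closed points is a direct sum of objects supported at single points.
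- **(S3)** (Carlson; here $p$ is odd.) If $\zeta\neq0$ has positive even degree $d$ and $L_\zeta=\ker(\zeta:\Omega^dk\to k)$, then $\zeta\cdot\mathrm{id}_{L_\zeta}=0$.

If $D$ is supported at a closed point $x$, then by (S1) every class not vanishing at $x$ acts invertibly on $D$. Hence
$$\operatorname{Hom}_T(D,A)=\operatorname{Hom}_{T_x}(D,A),\qquad \operatorname{Hom}_T(A,D)=\operatorname{Hom}_{T_x}(A,D).\tag{2.1}$$

If $f:A\to B$ satisfies $\zeta f=0$, then $f$ factors through $\operatorname{cone}(\zeta)\otimes A\cong L_\zeta\otimes\Sigma A$. Together with (S3), this gives
$$\operatorname{stmod}_{L_\zeta}(kG)=T/\{f:\zeta f=0\}.\tag{2.2}$$

Let $Z$ be a finite set of closed points. Let $Q$ be the Verdier quotient of $T$ by the objects supported in $Z$. For $x\in Z$, let $Q_x$ be the Verdier quotient of $T_x$ by the objects supported at $x$. There are monoidal functors $Q\to Q_x$.

An *$x$-modification* of $A$ is a diagram $A\leftarrow A'_x\to A''_x$ in $T_x$ whose arrows have cones isomorphic to objects supported at $x$.

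**Lemma 2.2.**

1. *Given an $x$-modification of $A$ for each $x\in Z$, there is a diagram $A\leftarrow A'\to A''$ in $T$ that is isomorphic to the given one in each $T_x$, by the identity on $A$. The cones of its arrows are the direct sums of the given cones.*
2. *A morphism in $Q$ lifts to $T$ if its image in each $Q_x$ lifts to $T_x$.*

*Proof.* (1) Choose triangles $A'_x\to A\to D_x$ and $D'_x\to A'_x\to A''_x$ with $D_x,D'_x$ supported at $x$. By (2.1) the maps $A\to D_x$ come from $T$. Let $A'$ be the fibre of $A\to\bigoplus D_x$. Then $A'\cong A'_x$ over $A$ in $T_x$. By (2.1) the resulting maps $D'_x\to A'$ also come from $T$. Let $A''$ be the cone of $\bigoplus D'_x\to A'$.

(2) Write the morphism as $fs^{-1}$, where $f:A'\to B$ and $s:A'\to A$. By (S2) the fibre of $s$ is $\bigoplus D_x$, with $D_x$ supported at $x$. Let $f_x:A\to B$ be a lift in $T_x$.

The map $f-f_xs$ vanishes in $Q_x$, so it factors in $T_x$ through an object supported at $x$. By (2.1) this factorization defines a map $h_x:A'\to B$ in $T$, which vanishes in $T_y$ for the other points $y\in Z$. In $T_x$ we have $f-\sum_y h_y=f_xs$. By (2.1) again, $f-\sum_yh_y$ therefore vanishes on each $D_x$. So it equals $f's$ for some $f':A\to B$ in $T$, and $f'$ is the required lift. ∎

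In all our applications $X$ is irreducible of positive dimension. We write $\xi$ for its generic point. The functors to $T_\xi$ factor through $Q$ and $Q_x$.

## 3. A local sign representation

Let $E=(\mathbb Z/p)^r$ with $r\geq2$. Then
$$H^*(E,k)=\Lambda(\lambda_1,\dots,\lambda_r)\otimes k[y_1,\dots,y_r],$$
where $y_i$ is the Bockstein of $\lambda_i$, and $X=\mathbb P^{r-1}$. Write $E=E'\times C'$, where $C'$ is the last factor, and put $\lambda=\lambda_r$. Let $H_0\le\mathbb F_p^\times$ act on $E$ by scalars, and put $K=E\rtimes H_0$.

Let $\eta_1,\dots,\eta_{r-1}\in k[y]^{H_0}$ be homogeneous elements whose only common zero is a closed point $x$. They form a regular sequence. Let $d_j$ be the cohomological degree of $\eta_j$.

**Proposition 3.1.** *There is a diagram of $kK$-modules $k\xleftarrow{\pi}F'\hookrightarrow F$ with the following properties.*

1. *The map $\pi$ is onto, and $\ker\pi$ and $F/F'$ are supported at $x$. Thus the diagram defines an isomorphism $\theta:F\to k$ modulo objects supported at $x$.*
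2. *$F$ has a nondegenerate invariant symmetric form whose restriction to $F'$ is $\pi\otimes\pi$.*
3. *Each $\eta_j:\Sigma^{-d_j}k\to k$ factors stably through $\pi$.*
4. *Let $B$ be a $kE$-module with trivial $C'$-action such that $H^*(E,B)_x$ is free over $k[y]_x$. For every $u:k\to B\otimes F$ in $T(E)_x$, the image of $(\mathrm{id}\otimes\theta)u$ in $H^*(E,B)_\xi$ lies in*
$$(\eta_1,\dots,\eta_{r-1})\,H^*(E,B)_x+\lambda\, H^*(E,B)_\xi .$$

*Proof.* Let $J$ have basis $s_+,s_0,s_-$. Give it the symmetric form with $\langle s_+,s_-\rangle=\langle s_0,s_0\rangle=1$ and all other products zero. The operator
$$\nu:\quad s_-\mapsto-s_0,\qquad s_0\mapsto s_+,\qquad s_+\mapsto0$$
is skew-adjoint. Let $e\in E$ act by $1+\lambda(e)\nu+\tfrac12\lambda(e)^2\nu^2$, and let $h\in H_0$ act by $\operatorname{diag}(h,1,h^{-1})$. This makes $J$ an orthogonal $kK$-module.

Put $\chi=ks_+$ and $U=J/\chi$. Let $\iota:k\to U$ be the inclusion of $ks_0$, and let $\partial:U\to\Sigma\chi$ be the class of the extension $J$. Over $E$ we have $\partial\iota=\pm\lambda$. We also have $\iota_*\lambda=0$, since $U$ is an extension of $k$ by $k$ with class $\pm\lambda$.

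Let $M_j$ be the cone of $\eta_j:\Sigma^{-d_j}k\to k$, with its canonical map $k\to M_j$. Tensoring these maps gives
$$\mu:\chi\to M:=\chi\otimes M_1\otimes\dots\otimes M_{r-1}.$$
The module $M$ is supported at $x$, and $\eta_j\mu=0$ for all $j$. For $B$ as in (4), the $\eta_j$ form a regular sequence on $H^*(E,B)_x$. The long exact sequences of the cones then show, by induction on $j$, that
$$\ker\big(\mu_*:H^*(E,B)_x\to H^*(E,B\otimes M)_x\big)=(\eta_1,\dots,\eta_{r-1})H^*(E,B)_x.\tag{3.1}$$
In particular $\mu\neq0$. We represent it by a module map, necessarily injective.

Give $M\oplus M^*$ the hyperbolic form. In the orthogonal sum $J\perp(M\oplus M^*)$, the line $\ell$ spanned by $(s_+,-\mu(s_+),0)$ is an isotropic submodule. Define
$$F=\ell^\perp/\ell,\qquad F'=(ks_+\oplus ks_0\oplus M)/\ell,$$
and let $\pi$ be the coefficient of $s_0$. Then $\ker\pi\cong M$ and $F/F'\cong M^*$. This proves (1), and (2) is clear from the definition. The extension $0\to M\to F'\to k\to0$ has class $\mu\partial\iota$, which is killed by each $\eta_j$. This proves (3).

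For (4), let $q:F\to U$ be the projection. It restricts to $\iota\pi$ on $F'$. It also factors through $(J\oplus M)/\ell$, the extension of $U$ by $M$ with class $\mu\partial$. Hence $\mu\partial q=0$.

Since $U$ is a Jordan block of size $2<p$, the module $H^*(C',U)$ is free over $k[y_r]$ on $\iota$ and a class $\kappa$ of degree one. Put $N=(H^*(E',B)\otimes k[y_r])_x$. The Künneth formula gives
$$H^*(E,B)_x=N\oplus N\lambda,\qquad H^*(E,B\otimes U)_x=N\iota\oplus N\kappa .$$
Both are torsion free over $k[y]$, so they embed in their localizations at $\xi$.

Write $(\mathrm{id}\otimes\theta)u=a+b\lambda$ with $a,b\in N_\xi$. Then $q_*u=\iota_*(a+b\lambda)=a\iota$, so $a\in N$. Finally,
$$0=\mu_*\partial_*q_*u=\pm\mu_*(a\lambda).$$
By (3.1), $a\in(\eta_1,\dots,\eta_{r-1})N$. ∎

We record a consequence of (2). Modulo objects supported at $x$, the form $F\otimes F\to k$ equals $\theta\otimes\theta$. Its copairing $k\to F\otimes F$ is determined by the duality identities, so it equals $\theta^{-1}\otimes\theta^{-1}$. Therefore:

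**(P)** *If $c\equiv d\pmod 2$, the isomorphism $F^{\otimes c}\to F^{\otimes d}$ defined by $\theta$ lifts to a module map.*

## 4. From automorphisms to involutions

Let $\mathcal D$ be a $\otimes$-category. Let $R_\bullet=(R_1,\dots,R_s)$ be a list of rings of the form $k[t]/(t^n)$ with $n\geq1$.

Define $\operatorname{Aut}(\mathcal D;R_\bullet)$ as follows. An object is a tuple $(B,g_1,\dots,g_s)$, where $B\in\mathcal D$ and $g_i$ is a unit of $\operatorname{End}(B)\otimes R_i$. A morphism is a map in $\mathcal D$ commuting with all the $g_i$. This is a $\otimes$-category, with $g_i$ acting diagonally on tensor products. Let $\operatorname{Inv}(\mathcal D;R_\bullet)$ be the full subcategory where all $g_i^2=1$.

For $\mathcal D=\operatorname{Vec}$ and all $R_i=k$, these are the representation categories of the free group of rank $s$ and of
$$W_s=\langle\tau_1,\dots,\tau_s\mid\tau_i^2=1\rangle .$$

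**Lemma 4.1.** *Let $R'_\bullet$ be $R_\bullet$ followed by $p$ copies of $k$. There are an object $Y$ and a $\otimes$-embedding*
$$\operatorname{Aut}(\mathcal D;R_\bullet)\to\operatorname{Inv}(\mathcal D;R'_\bullet)/\langle Y\rangle .$$

*Proof.* Let $I(B)$ be the sum of $p+1$ copies of $B$, indexed by $\{0,\dots,p\}$. For $i\le s$, the $i$th involution maps copy $0$ to copy $1$ by $g_i$, maps copy $1$ to copy $0$ by $g_i^{-1}$, and fixes the other copies. The last $p$ involutions are the transpositions $(0\,j)$. In particular $I(\mathbf 1)$ is a permutation object. Let $Y$ be the corresponding permutation object on ordered pairs $(a,b)$ with $a\ne b$.

Projection onto the diagonal summands gives $I(B)\otimes I(B')\to I(B\otimes B')$. Together with the diagonal map $\Delta:\mathbf 1\to I(\mathbf 1)$, this makes $I$ lax symmetric monoidal.

Both maps are invertible modulo $\langle Y\rangle$. The complement $D$ of the diagonal summands is graded by the pairs $a\neq b$, compatibly with the involutions, so it is a retract of $Y\otimes D$. For the second map, let $\nabla:I(\mathbf 1)\to\mathbf 1$ be the sum. Then $\nabla\Delta=p+1=1$. Moreover, $\Delta\nabla-\mathrm{id}$ factors through $Y$ as
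$$a\longmapsto\sum_{b\ne a}(a,b)\longmapsto\sum_{b\ne a}b.$$

A morphism $\mathbf 1\to I(B)$ has the form $(v,\dots,v)$ with $g_iv=v$ for all $i$. This proves fullness.

Suppose such a morphism factors through $Y\otimes X$. Decomposing $Y$ in $\mathcal D$ and projecting to copy $0$ of $B$ gives $v=\sum_{a\ne b}v_{ab}$. Choose a word in the last $p$ involutions that represents the cycle $(1\,2\,\cdots\,p)$. Equivariance under this word shows that $v_{ab}$ is constant on the orbits of the cycle. All orbits on pairs have size $p$, so $v=0$. This proves faithfulness. ∎

## 5. Proof of Theorem A

**Proposition 5.1.** *Let $G=E\rtimes H$, where $E=(\mathbb Z/p)^r$, $r\ge2$, and $H$ is a $p'$-group acting faithfully. For every $m$ there are a module $L$ and a $\otimes$-embedding*
$$\Theta:\operatorname{Rep}W_m\to\operatorname{stmod}_L(kG).$$
*Moreover, $k[G/E_1]$ is zero in this category for every proper subgroup $E_1<E$.*

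*Proof.* We have $H^*(G,k)=H^*(E,k)^H$ and $X=\mathbb P^{r-1}/H$.

**Step 1: local data.** Let $H_0$ be the subgroup of scalars in $H$, and put $K=E\rtimes H_0$. The group $H/H_0$ acts faithfully on $\mathbb P^{r-1}$. Choose closed points $x_1,\dots,x_m$ in distinct free orbits, and let $Z=\{\bar x_1,\dots,\bar x_m\}$ be their images in $X$.

Apply Proposition 3.1 at $x_i$, using the $(p-1)$st powers of $r-1$ independent linear forms vanishing there. Tensor induction from $K$ to $G$ gives a diagram
$$k\leftarrow F'_i\to F_i .$$
Its restriction to $E$ is the tensor product of the $H/H_0$-conjugates of the original diagram. Its cones are therefore supported at $\bar x_i$. It is isomorphic to the original diagram in $T(E)_{x_i}$, since the other conjugates consist of isomorphisms there. Tensor induction is symmetric monoidal, so $F_i$ inherits the form in Proposition 3.1(2). Thus $F_i$ satisfies (P).

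**Step 2: objects.** For $V\in\operatorname{Rep}W_m$, let $V_i^\pm$ be the eigenspaces of $\tau_i$. Regard all these spaces as trivial $kG$-modules. Apply Lemma 2.2(1) to the $\bar x_i$-modifications
$$V\ \longleftarrow\ V_i^+\oplus(V_i^-\otimes F'_i)\ \longrightarrow\ V_i^+\oplus(V_i^-\otimes F_i).$$
We obtain a diagram $V\leftarrow\Theta'V\to\Theta V$, and hence an identification $\Theta V\cong V$ in $Q$. We take $\Theta k=k$.

Call $A=\Theta V_1\otimes\dots\otimes\Theta V_n$ a *word* of length $n$, and put $A_0=V_1\otimes\dots\otimes V_n$. A map of words $f:A\to B$ gives at $\xi$ a matrix $f_\xi$ with entries in the local ring $\operatorname{End}_{T(E)_\xi}(k)$. Reducing modulo nilpotents gives
$$\bar f\in\operatorname{Hom}_k(A_0,B_0)\otimes k(\mathbb P^{r-1})^H .$$
The assignment $f\mapsto\bar f$ respects composition and tensor products.

**Step 3: lifting.** *Every $W_m$-map $\phi:A_0\to B_0$ is $\bar f$ for some $f:A\to B$.*

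Regard $\phi$ as a morphism $A\to B$ in $Q$. In $T_{\bar x_i}$, the word $A$ is a sum of objects
$$(V_1)_i^{\pm}\otimes\dots\otimes(V_n)_i^\pm\otimes F_i^{\otimes c},$$
where $c$ is the number of minus signs. The same holds for $B$. Since $\phi$ commutes with $\tau_i$, its nonzero components preserve the parity of $c$. They lift to $T_{\bar x_i}$ by (P). Lemma 2.2(2) now gives $f$.

**Step 4: the ideal.** Choose a non-nilpotent homogeneous class $\delta\in H^{\rm ev}(G,k)$ of positive degree that annihilates the cones from Step 1 and all the modules $k[G/E_1]$ with $E_1<E$. This is possible because these finitely many modules have proper support. By Lemma 2.2(1), $\delta$ annihilates the cones of $V\leftarrow\Theta'V\to\Theta V$ for every $V$.

Choose also a nonzero homogeneous class
$$\varepsilon\in\big(\Lambda^{2\lfloor r/2\rfloor}\otimes k[y]\big)^H .$$
It exists because $H$ acts faithfully, so every simple $kH$-module occurs in $k[y]$. It kills every nilpotent element of $H^{\rm ev}(E,k)$, since those have exterior degree at least $2$. Put $\zeta=\varepsilon\delta^{16}\neq0$.

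*For a map $f:A\to B$ between words of total length at most $4$, we have $\zeta f=0$ if and only if $\bar f=0$.*

If $\bar f\ne0$, some entry of $f_\xi$ is a unit, so $\zeta f\ne0$.

For the converse, note that $\operatorname{Hom}^*_T(A,B)$ is joined to $\widehat H^*(G,k)\otimes\operatorname{Hom}_k(A_0,B_0)$ by a zigzag of $n\le8$ maps, each with kernel and cokernel killed by $\delta$. Such a map has an inverse up to $\delta^2$, which sends $z$ to $\delta$ times any preimage of $\delta z$. We therefore get $H^{\rm ev}(G,k)$-linear maps
$$\Phi:\operatorname{Hom}^*_T(A,B)\rightleftarrows\widehat H^*(G,k)\otimes\operatorname{Hom}_k(A_0,B_0):\Psi$$
with $\Psi\Phi=\delta^{2n}$. At $\xi$ we have $\Phi f=\delta^jf_\xi$ for some $j\ge0$.

The entries of $\Phi f$ have nonnegative even degree. They thus lie in $H^{\rm ev}(G,k)$, which embeds in $H^*(E,k)_\xi$. If $\bar f=0$ they are nilpotent, so $\varepsilon\Phi f=0$. Applying $\Psi$ gives $\zeta f=0$.

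**Step 5: the functor.** Put $L=L_\zeta$. By (2.2) and Steps 3 and 4, each $W_m$-map $V\to V'$ has a unique lift $\Theta V\to\Theta V'$ in $\operatorname{stmod}_L(kG)$. This defines a faithful $k$-linear functor $\Theta$.

Lifting the identity of $V\otimes V'$ gives maps $\Theta V\otimes\Theta V'\rightleftarrows\Theta(V\otimes V')$. They are mutually inverse, natural, associative, symmetric and unital. Indeed, each of these assertions equates two maps that have the same reduction and go between words of total length at most $4$. So $\Theta$ is a $\otimes$-functor.

**Step 6: fullness.** Let $u:k\to\Theta V$. Then $\bar u$ is an $H$-invariant rational function on $\mathbb P^{r-1}$ with values in $V$. It is regular outside the orbits of the $x_i$, because $\Theta V\cong V$ at those points.

At $x_i$ its $V_i^+$-component is regular. Its $V_i^-$-component is regular and vanishes at $x_i$, by Proposition 3.1(4). By $H$-invariance, $\bar u$ is regular everywhere, hence constant. Its value lies in $\bigcap_iV_i^+=V^{W_m}$. By Step 4, $u=\Theta(\bar u)$ in $\operatorname{stmod}_L(kG)$.

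The last assertion of the proposition holds because $\zeta$ annihilates $k[G/E_1]$. ∎

*Proof of Theorem A.* Let $S$ be a noncyclic Sylow $p$-subgroup of $G$, and put $N=N_G(S)$. The Frattini quotient $E$ of $S$ has rank at least $2$. By the Schur–Zassenhaus theorem, $N$ has a quotient $E\rtimes H$ as in Proposition 5.1. Inflation and Lemma 2.1(2) give a $\otimes$-embedding
$$\operatorname{Rep}W_m\to\operatorname{stmod}_L(kN).$$
A proper subgroup of $S$ has proper image in $E$. So modules induced from proper subgroups of $S$ vanish in $\operatorname{stmod}_L(kN)$.

Let $\mathfrak X=\{S\cap S^g:g\notin N\}$. Put $P_G=\bigoplus_{D\in\mathfrak X}k[G/D]$, and define $P_N$ likewise. The Green correspondence ([Gr]; see [CWZ, §9]) says that restriction is a $\otimes$-equivalence
$$\operatorname{stmod}_{P_G}(kG)\simeq\operatorname{stmod}_{P_N}(kN).$$
Let $L'$ correspond to $L$. Since $\langle P_N\rangle\subseteq\langle L\rangle$, we get $\operatorname{stmod}_{P_G\oplus L'}(kG)\simeq\operatorname{stmod}_L(kN)$. Hence there is a $\otimes$-embedding
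$$\Theta:\operatorname{Rep}W_m\to\operatorname{stmod}_{P_G\oplus L'}(kG).$$

If $\Gamma$ has $s$ generators, $\operatorname{Rep}\Gamma$ embeds in the representation category of the free group of rank $s$. Take $m=s+p$. Lemmas 4.1 and 2.1(2) give $\otimes$-embeddings
$$\operatorname{Rep}\Gamma\to\operatorname{Rep}W_m/\langle Y\rangle\to\operatorname{stmod}_M(kG),\qquad M=P_G\oplus L'\oplus\Theta Y .$$
This $M$ depends only on $G$ and $s$.

Conversely, if the Sylow subgroups are cyclic, $kG$ has finitely many indecomposable modules, by Higman's theorem. Every $\operatorname{stmod}_M(kG)$ then has only finitely many isomorphism classes of objects with endomorphism ring $k$. The category $\operatorname{Rep}\mathbb Z$ has infinitely many. ∎

## 6. Involutions with parameters

From now on, $C$ is cyclic of order $p$ and $\mathcal D$ is the stable category of $kC$.

**Proposition 6.1.** *Let $E=C\times C'$ have order $p^2$. For every list $R_\bullet$ there is a full $\otimes$-functor $\operatorname{Inv}(\mathcal D;R_\bullet)\to\overline{\operatorname{Rep}}\,E$.*

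*Proof.* Let $\lambda_1,y_1$ come from $C$, and $\lambda_2,y_2$ from $C'$. Use the coordinate $t=y_2/y_1$ on $X=\mathbb P^1$. Regard $kC$-modules as $kE$-modules with trivial $C'$-action.

Inverting $y_1$ turns the cohomology of $C$ into Tate cohomology, which is free over $k[y_1^{\pm1}]$. So for a point $x\ne\infty$, with local ring $\mathcal O_x\subseteq k(t)$, the Künneth formula gives
$$\operatorname{Hom}_{T_x}(B,B')=\big(\operatorname{Hom}_{\mathcal D}(B,B')\otimes\mathcal O_x\big)\oplus(\text{multiples of }\lambda_2).\tag{6.1}$$
The inclusion of the first summand and the projection onto it respect composition, tensor products and traces. The freeness hypothesis of Proposition 3.1(4) also holds for every $kC$-module at such a point.

**Objects.** Choose distinct $a_i\in k$, let $x_i$ be the point $t=a_i$, and identify $R_i$ with $\mathcal O_{x_i}/(t-a_i)^{n_i}$. Let $k\leftarrow F'_i\to F_i$ be given by Proposition 3.1, with $H_0=1$ and $\eta_1=(y_2-a_iy_1)^{n_i}$.

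Let $(B,\tau_\bullet)$ be an object of $\operatorname{Inv}(\mathcal D;R_\bullet)$. The value $\tau_i^0$ of $\tau_i$ at $t=a_i$ is an involution, so it splits $B$ as $B_i^+\oplus B_i^-$ in $\mathcal D$. Choose a lift
$$\gamma_i\in\operatorname{End}_{\mathcal D}(B)\otimes\mathcal O_{x_i}\quad\text{of}\quad\tfrac12(1+\tau_i^0\tau_i).$$
It is invertible, because its value at $a_i$ is $1$. It satisfies
$$\gamma_i\tau_i\equiv\tau_i^0\gamma_i\pmod{(t-a_i)^{n_i}}.\tag{6.2}$$
Define $\Theta B$ by applying Lemma 2.2(1) to the modifications
$$B\ \xleftarrow{\ \gamma_i^{-1}\circ(1\oplus\pi)\ }\ B_i^+\oplus(B_i^-\otimes F'_i)\ \longrightarrow\ B_i^+\oplus(B_i^-\otimes F_i).$$
We take $\Theta k=k$.

Define words as before. For a map of words $f:A\to A'$, pass to $\xi$ and discard the multiples of $\lambda_2$ in (6.1). This gives
$$\bar f\in\operatorname{Hom}_{\mathcal D}(A_0,A'_0)\otimes k(t).$$
Reduction preserves composition and traces. Hence $\bar f=0$ implies that $f$ is negligible.

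**Lifting.** Let $\phi:A_0\to A'_0$ be a morphism of $\operatorname{Inv}(\mathcal D;R_\bullet)$. Represent it by a module map, and regard it as a morphism $A\to A'$ in $Q$. At $x_i$, conjugate it by the tensor products of the maps $\gamma_i$. By (6.2) the result commutes with $\tau_i^0$ modulo $(t-a_i)^{n_i}$. So its parity-changing components are divisible by $(t-a_i)^{n_i}$.

The parity-preserving components lift to $T_{x_i}$ by (P). The others lift by (P) and Proposition 3.1(3), which says that $(t-a_i)^{n_i}\theta^{-1}:k\to F_i$ lifts. By Lemma 2.2(2), $\phi=\bar f$ for some $f$. This $f$ is unique up to negligible maps. As in Step 5 above, we obtain a $\otimes$-functor $\Theta$ to $\overline{\operatorname{Rep}}\,E$.

**Fullness.** Let $u:k\to\Theta B$. By (6.1), the rational function $\bar u$ is regular at every finite point other than the $x_i$.

At $\infty$ we have $\Theta B\cong B$. There $u=w/h$, where $w\in H^{2d}(E,B)$ and $h(y_1,y_2)$ is a form of degree $d$ not divisible by $y_1$. Thus $\bar u$ is a polynomial of degree at most $d$ divided by the polynomial $h(1,t)$ of degree $d$. So it is regular at $\infty$.

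At $x_i$, Proposition 3.1(4) shows that $\gamma_i\bar u$ is regular and that its $B_i^-$-component is divisible by $(t-a_i)^{n_i}$. Hence $\bar u$ is constant, and (6.2) gives $\tau_i\bar u=\bar u$. Therefore $\bar u$ is a morphism of $\operatorname{Inv}(\mathcal D;R_\bullet)$, and $u=\Theta(\bar u)$ in $\overline{\operatorname{Rep}}\,E$. ∎

**Corollary 6.2.** *If $G$ has noncyclic Sylow $p$-subgroups, there is a $\otimes$-embedding $\overline{\operatorname{Aut}(\mathcal D;R_\bullet)}\to\overline{\operatorname{Rep}}\,G$.*

*Proof.* By Lemma 2.1(1), dividing by a proper tensor ideal does not change the semisimplification. Apply that lemma in turn to Lemma 4.1, to Proposition 6.1, and to Theorem A with $\Gamma=C\times C'$. ∎

## 7. Proof of Theorem B

It remains to describe the invariants in a tensor category by finitely many automorphisms with parameters.

### 7.1. The Verlinde category

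The category $\operatorname{Ver}_p$ is the quotient of the category of tilting modules for $SL_2$ by the maps factoring through sums of indecomposable tilting modules of highest weight at least $p-1$ [Os]. It is semisimple. Its simple objects are the self-dual modules $L_j=\operatorname{Sym}^{j-1}k^2$ for $1\le j<p$. In $\operatorname{Ver}_p$ we have $\operatorname{Sym}^pL_j=0$ for $j\geq2$ [EOV].

Identify $C$ with the upper unitriangular subgroup of $SL_2(\mathbb F_p)$. The discarded tilting modules are projective over $C$. So restriction gives a $\otimes$-functor $\sigma:\operatorname{Ver}_p\to\mathcal D$. If $v_j$ is a highest weight vector of $L_j$, then
$$\operatorname{Hom}_{\mathcal D}(k,\sigma A)=\bigoplus_j\operatorname{Hom}_{\operatorname{Ver}_p}(L_j,A)\cdot v_j .\tag{7.1}$$

Give the $j$th summand *weight* $j-1$. By duality this grades all morphism spaces between objects $\sigma A$. The weights lie in $[0,p-2]$, and the weight zero maps are exactly those from $\operatorname{Ver}_p$. Weights add under tensor product and composition, since $v_i\otimes v_j$ is a highest weight vector of weight $i+j-2$. If that weight exceeds $p-2$, the vector lies in a discarded summand and is zero in $\mathcal D$.

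### 7.2. The group of a fibre functor

Let $\mathcal C$ be a finitely generated symmetric tensor category with a fibre functor $\omega:\mathcal C\to\operatorname{Ver}_p$. Tannakian reconstruction [De, §8] gives a finitely generated commutative Hopf algebra $O$ in $\operatorname{Ind}\operatorname{Ver}_p$, together with natural monoidal coactions $\rho:\omega V\to\omega V\otimes O$. They have the following properties.

- A map $u:\mathbf 1\to\omega V$ comes from $\mathcal C$ if and only if $\rho u=u\otimes1$.
- If $\mathcal C$ is finite, then $O$ has finite length.
- If $\mathcal C$ is semisimple, then $O$ is the direct sum of the subcoalgebras $\omega(S)^*\otimes\omega(S)$, where $S$ runs over the simple objects.

Write $O=O_{\rm triv}\oplus O'$, where $O_{\rm triv}$ is the trivial isotypic part and $O'$ is the sum of the others. Let $\mathfrak i$ be the augmentation ideal and $\mathfrak j$ the ideal generated by $O'$. Then $\mathfrak j$ is a Hopf ideal. It is generated by finitely many nontrivial simple subobjects, so it is nilpotent. The quotient defines an ordinary affine group scheme of finite type,
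$$\mathbb G=\operatorname{Spec}O/\mathfrak j .$$

The nontrivial isotypic part of $\mathfrak i^2$ lies in $\mathfrak iO'=\mathfrak{ij}$. Hence
$$P:=O'/(O'\cap\mathfrak i^2)\cong\mathfrak j/\mathfrak{ij}.$$
Write $P=\bigoplus_aP_a$ as a finite sum of nontrivial simple objects. The projection $d:O\to P$ kills $1$ and $\mathfrak i^2$. So the natural maps
$$\alpha_V=(\mathrm{id}\otimes d)\rho:\omega V\to\omega V\otimes P$$
satisfy the Leibniz rule on tensor products.

The next lemma belongs to the theory of Harish-Chandra pairs [Ve]. We give a direct proof.

**Lemma 7.1.** *If $u:\mathbf 1\to\omega V$ is fixed by $\mathbb G$ and $\alpha_Vu=0$, then $u$ comes from $\mathcal C$.*

*Proof.* Let $N\subseteq O$ be the image of $\rho u-u\otimes1$, regarded as a map $(\omega V)^*\to O$. Since $\mathbb G$ fixes $u$, we have $N\subseteq\mathfrak j$. By coassociativity and the two hypotheses, $N$ is fixed by right translation by $\mathbb G$ and is killed by the derivation $D=(\mathrm{id}\otimes d)\Delta:O\to O\otimes P$.

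The graded algebra $B=\bigoplus_e\mathfrak j^e/\mathfrak{ij}^e$ is generated by $B_1=P$. The map $D$ induces a derivation $B\to B\otimes P$ that is the identity on $B_1$. Projecting to $B\otimes P_a$ and multiplying gives the Euler operator for $P_a$. On the image of $\bigotimes_b\operatorname{Sym}^{e_b}P_b$ it acts by $e_a$. This image is zero unless all $e_b<p$. So the Euler operators have no common kernel in positive degree.

Suppose $N\subseteq\mathfrak j^e$ with $e\geq1$. By the previous paragraph, its image in $B_e$ is zero. Each multiplicity space of $\mathfrak j^e/\mathfrak j^{e+1}$ is a Hopf module over $O/\mathfrak j$. By the fundamental theorem of Hopf modules, the $\mathbb G$-invariants of $\mathfrak j^e/\mathfrak j^{e+1}$ inject into its fibre at the identity, which is $B_e$. Hence $N\subseteq\mathfrak j^{e+1}$. Since $\mathfrak j$ is nilpotent, $N=0$. ∎

**Lemma 7.2.** *Suppose $\mathbb G(k)$ has a finitely generated dense subgroup. Then there are finitely many points $g_i\in\mathbb G(k[t]/(t^{n_i}))$ such that no proper closed subgroup scheme contains them all.*

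*Proof.* Finitely many $k$-points generate $\mathbb G_{\rm red}$. The quotient of $\mathbb G$ by a sufficiently high Frobenius kernel $N$ is smooth, so $\mathbb G=N\cdot\mathbb G_{\rm red}$. It remains to generate $N$.

By the structure theorem for infinitesimal groups [Wa, 14.4],
$$k[N]=k[z_1,\dots,z_n]/(z_1^{p^{e_1}},\dots,z_n^{p^{e_n}}).$$
Let $N'\le N$ be a closed subgroup scheme containing the $n$ coordinate axes. Let $\mathfrak m_i$ be the maximal ideal of the subalgebra of $p^i$th powers in $k[N']$. The structure theorem for $N'$ gives
$$\log_p\dim k[N']=\sum_{i\ge0}\dim\mathfrak m_i/\mathfrak m_i^2 .$$
Restriction to the axes shows that the elements $z_j^{p^i}$ with $e_j>i$ are linearly independent in $\mathfrak m_i/\mathfrak m_i^2$. So the sum is at least $\sum_je_j$, and $N'=N$. ∎

**Lemma 7.3.** *If $\mathcal C$ is semisimple, then $\mathbb G_{\rm red}^\circ$ is a torus.*

*Proof.* Otherwise $\mathbb G$ contains a subgroup $\mathbb G_a$. Infinitesimal right translation by it is a derivation $\partial$ of $O$ with $\partial^p=0$. It preserves each summand $\omega(S)^*\otimes\omega(S)$ and kills $1$. Hence $1\notin\partial O$.

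It also preserves the ordinary commutative algebra $O_{\rm triv}$, which maps onto $k[\mathbb G]$ with nilpotent kernel. For $h\in\mathbb G(k)$, choose $z\in O_{\rm triv}$ restricting on $h\mathbb G_a$ to the $(p-1)$st power of the coordinate. Then $\partial^{p-1}z$ does not vanish at $h$. So there is a relation $\sum b_jw_j=1$ in $O_{\rm triv}$ with $w_j=\partial^{p-1}z_j$. Since $\partial w_j=0$,
$$1=\sum b_j^pw_j^p=\partial^{p-1}\Big(\sum b_j^pw_j^{p-1}z_j\Big).$$
This contradicts $1\notin\partial O$. ∎

**Proposition 7.4.** *If $\mathbb G(k)$ has a finitely generated dense subgroup, then for some $R_\bullet$ there is a full $\otimes$-functor $\mathcal C\to\overline{\operatorname{Aut}(\mathcal D;R_\bullet)}$.*

*Proof.* We equip $\sigma\omega V$ with two finite families of automorphisms. The first consists of the points $g_i$ of Lemma 7.2. They act by maps of weight zero.

For the second, fix $a$ and write $P_a\cong L_j$, where $j\ge2$. Compose $\sigma(\alpha_V)$ with the projection to $\sigma P_a$ and with the map $\sigma P_a\to k$ dual to $v_j$. This gives a natural endomorphism $N_a$ of $\sigma\omega V$. It has weight $j-1>0$ and satisfies the Leibniz rule. For weight reasons, $N_a^c\otimes N_a^{c'}=0$ when $c+c'\geq p-1$. Hence
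$$\exp N_a=\sum_{c<p}N_a^c/c!$$
is a monoidal automorphism of $\sigma\omega$.

The $g_i$ and the $\exp N_a$ define a $\otimes$-functor $\Phi:\mathcal C\to\operatorname{Aut}(\mathcal D;R_\bullet)$. Let $u:\mathbf 1\to\Phi V$ be a morphism, and let $u_0:\mathbf 1\to\omega V$ be its weight zero part.

Each $g_i$ fixes $u_0$, so $\mathbb G$ does. Since $\exp N_a-1$ is a unit times $N_a$, we have $N_au=0$. By homogeneity $N_au_0=0$. By (7.1), this says that the $P_a$-component of $\alpha_Vu_0$ vanishes. Lemma 7.1 shows that $u_0$ comes from $\mathcal C$.

Finally, $u-u_0$ has only positive weights. Its composite with any map $\Phi V\to\mathbf 1$ is therefore zero, so it is negligible. ∎

*Proof of Theorem B.* A semisimple symmetric tensor category of moderate growth has a fibre functor to $\operatorname{Ver}_p$ [CEO1, Theorem 1.1]. So every category $\mathcal C$ that we need to treat has one.

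In case (1), $\mathbb G$ is finite. In case (2), $\mathbb G^\circ_{\rm red}$ is a torus by Lemma 7.3, and $k^\times$ has an element of infinite order. In both cases $\mathbb G(k)$ has a finitely generated dense subgroup. Proposition 7.4, Lemma 2.1(1) and Corollary 6.2 give a $\otimes$-embedding $\overline{\mathcal C}\to\overline{\operatorname{Rep}}\,G$. If $\mathcal C$ is semisimple, then $\overline{\mathcal C}=\mathcal C$.

For the converse in (2), suppose $\mathcal C$ embeds in $\overline{\operatorname{Rep}}\,G$. All its endomorphism algebras are then semisimple, so $\mathcal C$ is semisimple. If $V$ is represented by a module of dimension $n$, then $V^{\otimes j}$ has length at most $n^j$. ∎

## 8. Proof of Corollary C

Part (1) follows from Theorem A and Lemma 2.1(1). Part (2) is Theorem B(1) for the category of $\mathbb Z/n$-graded vector spaces. Part (3) is Theorem A applied to the one-dimensional representations of $\mathbb Z^s$.

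For (4), let $\Theta:\operatorname{Rep}\Gamma\to\operatorname{stmod}_M(kG)$ be a $\otimes$-embedding. Let $\mathcal I$ be a thick tensor ideal of $\operatorname{Rep}\Gamma$, that is, a class of modules closed under finite sums, summands and tensoring with arbitrary modules. Let $\mathcal A_{\mathcal I}$ be the quotient of $\operatorname{stmod}_M(kG)$ by all $\langle\Theta Y\rangle$ with $Y\in\mathcal I$.

The kernel of $K^b(\operatorname{Rep}G)\to K^b(\mathcal A_{\mathcal I})$ is a thick tensor ideal, and it increases with $\mathcal I$. By Lemma 2.1(2), it contains $\Theta V$ exactly when $V\in\mathcal I$. This gives the embedding of posets. ∎
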